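\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\e}{\mathrm{E}}
\newcommand{\PN}{\mathbb{P}_N}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{\textsc{\Large Self-Consistent Balancing and the Equivalence of Weighting and Doubly Robust Estimators with Nonlinear Outcome Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Can weighting and doubly robust estimators give the same answer when the outcome model is logit or Poisson? S{\l}oczy\'nski, Uysal, and Wooldridge showed that, with linear outcome models, inverse probability tilting makes five such estimators identical. We remove the linearity restriction. We first characterize the outcome-free weights that deliver the equivalence: unless the mean function is a polynomial, they must match the covariate distribution exactly. We then construct a propensity score estimator that balances the very outcome fit it produces. It makes the five estimators identical for every analytic mean function, for both the ATE and the ATT, and it reduces to inverse probability tilting in the linear case. Under overlap and boundedness conditions, it exists with probability approaching one even if both working models are wrong and the fitted values are collinear. With a stratified offset, the common estimate attains the nonparametric efficiency bound if either model is correct. Analyticity cannot be weakened to infinite differentiability.
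\end{abstract}

\section{Introduction}

A researcher who has chosen models for the propensity score and the outcome must still decide how to combine them. The usual candidates are inverse probability weighting (IPW), augmented inverse probability weighting (AIPW), the normalized versions of both, and inverse probability weighted regression adjustment (IPWRA). S{\l}oczy\'nski, Uysal, and Wooldridge (2025), henceforth SUW, show that this decision disappears if the propensity score is estimated by inverse probability tilting (IPT) and the outcome model is linear. Binary and count outcomes, however, are usually given nonlinear models, as is the binary first stage of an instrumental variables design. SUW point out that their equivalence is then lost.

In this paper, we determine when it can be recovered. The answer depends on whether the weights may use the outcomes. If they may not, recovery is essentially impossible. For a nonpolynomial mean function, only exact matching works. In a logit model with continuous covariates, no outcome-free weights equate IPW and AIPW for more than $2n$ of the $2^n$ outcome vectors of an $n$-unit group.

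Our main result is that the equivalence is restored in full if the propensity score may depend on the outcomes through fitted values. The weights must balance the fitted values of the weighted regression, which in turn depend on the weights. We call a solution of this circular problem a \emph{self-consistent tilt}, and we prove that one exists. The common estimate of the average treatment effect (ATE), or of the effect on the treated (ATT), is doubly robust and locally efficient. One version is efficient as soon as either model is correct.

The main difficulty is collinearity. If the outcome model is correct, the weighted and unweighted fits have the same limit, yet each must be balanced exactly. The same happens in a randomized experiment with a constant propensity score. If the covariates are irrelevant, both fits are in addition nearly linear. A rank condition would thus exclude the cases of greatest interest, and we impose none.

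\subsection*{Literature Review}

IPT is due to Egel, Graham, and Pinto (2008) and Graham, Pinto, and Egel (2012). Tan (2020) studies its convex formulation and its existence. The double robustness of IPWRA with a canonical link is shown by Wooldridge (2007).

Robins, Sued, Lei-Gomez, and Rotnitzky (2007) identify one equation under which AIPW reduces to a regression estimator and another under which it reduces to IPW. Rotnitzky, Smucler, and Robins (2025) extend these identities to a large class of parameters and observe that all three forms agree when both equations hold. They construct a joint solution when both nuisance estimators are linear. Related identities for linear and regularized linear fits appear in Bruns-Smith, Dukes, Feller, and Ogburn (2025) and Rutgers and Singh (2026). Van der Laan and van der Laan (2026) give weighting representations of calibrated plug-in estimators.

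Balancing a given nonlinear fit is the model calibration idea of Wu and Sitter (2001). Outcome fits also enter propensity score estimation in Tan (2010), Rotnitzky, Lei, Sued, and Robins (2012), Vermeulen and Vansteelandt (2015), and Ning, Peng, and Imai (2020). Van der Laan (2014) updates the two nuisance estimates iteratively. Efficiency gains from stratification and from growing sets of balance constraints are also familiar (Rosenbaum and Rubin, 1984; Chan, Yam, and Zhang, 2016). We use these ideas. What is new, to our knowledge, is the existence of weights that equate all five standard estimators for nonlinear models, their theory without rank conditions, and the accompanying impossibility results.

\subsection*{Plan of the Paper}

Section \ref{sec:balancing} defines the estimators and the self-consistent tilt. Section \ref{sec:equivalence} states the results. Section \ref{sec:implications} turns to instrumental variables and difference-in-differences, and Section \ref{sec:conclusion} concludes. All proofs are in the Appendix.

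\section{Covariate Balancing}
\label{sec:balancing}

We observe an outcome $Y_i$, a binary treatment $W_i$, and a $1\times K$ vector $X_i=(1,Z_i)$, $K\ge2$, for $i=1,\dots,N$. Write $\PN$ for the sample average. To cover the ATE and ATT together, let $S_i$ indicate the group being reweighted, and set $R_i=1-S_i$ and $T_i=aS_i+R_i$ with $a\in\{0,1\}$. The indicator $T_i$ marks the target group. The three cases are
\[
\begin{array}{lll}
\e[Y(1)]: & S=W, & a=1,\\
\e[Y(0)]: & S=1-W, & a=1,\\
\e[Y(0)\mid W=1]: & S=1-W, & a=0.
\end{array}
\]
The ATE estimate is the difference between the estimates of the first two means. The ATT estimate subtracts the estimate of the third from the treated sample mean. We also write $S$ and $R$ for the two groups, both nonempty, and put $n=\sum_iS_i$ and $\bar T=\PN T$.

The outcome model is $G(x\beta)$, where $G:\R\to\R$ is continuous and strictly increasing. Given positive weights $w=(w_i)_{i\in S}$, the \emph{weighted fit} $\tilde\beta(w)$ solves
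\begin{equation}
\label{eq:fit}
\PN\big[Sw\,X'\{Y-G(X\beta)\}\big]=0.
\end{equation}
The \emph{unweighted fit} $\hat\beta$ solves the same equation with $w=1$. Least squares, logit, fractional logit, and Poisson regression are special cases. We call $(Y_i)_{i\in S}$ \emph{admissible} if its entries lie in the closure of the range of $G$ and $\hat\beta$ exists. In finite-sample statements, the covariates have full column rank in $S$ and the outcomes are admissible. The weighted fit then exists and is unique (Lemma \ref{lem:convex}).

The estimators are
\begin{gather*}
\hat\mu_{ipw}=\frac{\PN[SwY]}{\bar T},\qquad
\hat\mu_{ipwra}=\frac{\PN[T\,G(X\tilde\beta(w))]}{\bar T},\\
\hat\mu_{aipw}=\frac{\PN[Sw\{Y-G(X\hat\beta)\}]}{\bar T}+\frac{\PN[T\,G(X\hat\beta)]}{\bar T}.
\end{gather*}
Normalized IPW and AIPW divide the $w$-weighted sum by $\PN[Sw]$ instead of $\bar T$. We refer to these as \emph{the five estimators}.

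Define the imbalance of a function, or of a vector $g\in\R^N$, by $D_w(g)=\PN[(Sw-T)g]$. The weights \emph{balance} $g$ if $D_w(g)=0$. The definitions and the intercept row of \eqref{eq:fit} give
\begin{equation}
\label{eq:gaps}
\hat\mu_{ipw}-\hat\mu_{aipw}=\frac{D_w\big(G(X\hat\beta)\big)}{\bar T},\qquad
\hat\mu_{ipw}-\hat\mu_{ipwra}=\frac{D_w\big(G(X\tilde\beta(w))\big)}{\bar T}.
\end{equation}
Normalization has no effect if $D_w(1)=0$. These identities are elementary (cf.\ Robins et al., 2007). The question is whether their right-hand sides can be made to vanish together.

We write the propensity score model as $\pr(S=1\mid X=x)=1/\{1+\rho(x\gamma)\}$. The odds function $\rho$ maps $\R$ onto $(0,\infty)$ and has a positive continuous derivative. This covers logit, probit, and complementary log-log models, after changing the sign of $\gamma$ if needed. Let $o\in\R^N$ be an offset, which the reader may take to be zero. For a subspace $V\subset\R^N$ of regressors, \emph{IPT on $V$} finds an index $f\in V$ such that
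\begin{equation}
\label{eq:ipt}
w_i=a+\rho(o_i+f_i),\qquad D_w(g)=0\ \text{ for all } g\in V.
\end{equation}
These are inverse probability weights if $a=1$ and odds weights if $a=0$. Ordinary IPT has $o=0$ and $V=\operatorname{span}(X)$. By Lemma \ref{lem:convex}, \eqref{eq:ipt} has a unique solution if and only if $V$ has \emph{overlap}, meaning that
\begin{equation}
\label{eq:overlap}
\text{no nonzero } f\in V \text{ satisfies both } \max_{i\in S}f_i\le0 \text{ and } \sum_{i\in R}f_i\ge0.
\end{equation}

We would like to use the regressors
\[
V(\beta)=\operatorname{span}\big\{X,\ G(X\hat\beta),\ G(X\beta)\big\}\subset\R^N
\]
at $\beta=\tilde\beta(w)$. The dimension of $V(\beta)$ can drop, for instance at $\beta=\hat\beta$. At such points we retain a limiting regressor, just as a tangent replaces a secant. Let $G$ be real analytic and let $d=\max_\beta\dim V(\beta)$. Let $\V(\beta)$ be the set of all limits of $d$-dimensional spaces $V(\beta_k)$ with $\beta_k\to\beta$, where subspaces converge if their orthogonal projections do. Every member of $\V(\beta)$ contains $V(\beta)$. Outside a null set of $\beta$, we have $\dim V(\beta)=d$ and hence $\V(\beta)=\{V(\beta)\}$.

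\begin{definition}
A weight vector $w$ is a \emph{self-consistent tilt} if it is given by IPT on some $V\in\V(\tilde\beta(w))$.
\end{definition}

\noindent
When $\dim V(\tilde\beta)=d$, this means solving \eqref{eq:fit} jointly with IPT for the index
\[
o+x\gamma+\lambda_1G(x\hat\beta)+\lambda_2G(x\tilde\beta).
\]
If $G$ is linear and $o=0$, a self-consistent tilt is exactly ordinary IPT.

\section{Equivalence of Estimators}
\label{sec:equivalence}

\subsection{Outcome-Free Weights}

We begin with weights that, like those of IPT, are computed without the outcomes.

\begin{proposition}
\label{prop:fixed}
Fix the covariates, the groups, and positive weights $w$. The following are equivalent:
\begin{enumerate}
\item[(i)] the five estimators agree for all admissible outcomes;
\item[(ii)] $\hat\mu_{ipw}=\hat\mu_{aipw}$ for all admissible outcomes;
\item[(iii)] $\hat\mu_{ipw}=\hat\mu_{ipwra}$ for all admissible outcomes;
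\item[(iv)] $w$ balances $G(X\beta)$ for every $\beta\in\R^K$.
\end{enumerate}
If $G$ is a polynomial of degree $q$, then (iv) holds if and only if $w$ balances all polynomials in $Z$ of degree at most $q$. Otherwise, (iv) holds if and only if
\begin{equation}
\label{eq:match}
\sum_{i:X_i=x}S_iw_i=\sum_{i:X_i=x}T_i\quad\text{for every } x.
\end{equation}
If $G$ is analytic and (iv) fails, each of the equalities in (ii) and (iii) holds only on a Lebesgue null set of outcome vectors.
\end{proposition}

\noindent
The case $q=1$ contains Propositions 1 and 2 of SUW together with their converses. For logit and Poisson models, a single unit in $R$ without an exact match in $S$ rules out the equivalence.

Proposition \ref{prop:fixed} lets the outcomes vary continuously. Binary outcomes take only finitely many configurations, so they need a separate argument.

\begin{proposition}
\label{prop:binary}
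Let $G$ be logistic. Suppose that, given the groups, the $Z_i$ are independent and have densities on $\R^{K-1}$. With probability one, the covariates are such that every weight vector gives $\hat\mu_{ipw}=\hat\mu_{aipw}$ for at most $2n$ admissible vectors in $\{0,1\}^n$.
\end{proposition}

\noindent
Suppose, for example, that the outcomes are conditionally independent with success probabilities in $[\delta,1-\delta]$. Then any outcome-free method equates IPW and AIPW with probability at most $2n(1-\delta)^n$.

\subsection{Estimators of the ATE and ATT}

Condition (iv) asks one weight vector to balance every function in the model. Once the weights may depend on the outcomes, it is enough that each function can be balanced by some weight vector.

\begin{proposition}
\label{prop:criterion}
Let $\W$ be a nonempty compact convex set of positive weight vectors, and let $B\subset\R^K$. The following are equivalent:
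\begin{enumerate}
\item[(i)] for every admissible outcome vector with $\tilde\beta(\W)\subset B$, some $w\in\W$ gives $\hat\mu_{ipw}=\hat\mu_{ipwra}$;
\item[(ii)] for every $\beta\in B$, some $w\in\W$ balances $G(X\beta)$.
\end{enumerate}
\end{proposition}

\noindent
Some overlap in the candidate fits is therefore unavoidable. The next result obtains all five equalities from such a condition, with weights that come from a propensity score model.

\begin{proposition}
\label{prop:finite}
Let $G$ be real analytic. Every self-consistent tilt balances $X$ and makes the five estimators identical. Let $B$ be an open ball centered at zero, and suppose that for every $\beta\in\bar B$ and $V\in\V(\beta)$:
\begin{enumerate}
\item[(C1)] IPT on $V$ has a unique solution, with weights $w_V$;
\item[(C2)] $\tilde\beta(w_V)\in B$.
\end{enumerate}
Then a self-consistent tilt with $\tilde\beta(w)\in B$ exists. If $a=1$, (C2) is automatic for all sufficiently large $B$.
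\end{proposition}

\noindent
In words, if IPT can be run with each candidate fit as a regressor, then it can be run with its own fit as a regressor. Applying the result to the relevant groups gives one estimate of the ATE and one of the ATT. The estimate of each mean is a convex combination of observed outcomes.

\subsection{Existence and Efficiency in Large Samples}

We now derive (C1) and (C2) from primitive conditions. Let $e(x)=\pr(S=1\mid X=x)$ and $m(x)=\e[Y\mid X=x,S=1]$. The parameter is $\mu=\e[Tm(X)]/\e T$, which under unconfoundedness is the corresponding mean in Section \ref{sec:balancing}.

\begin{assumption}
\label{ass}
(i) The data are i.i.d., $X$ has compact support $\X$, and $\e[X'X]$ is nonsingular. (ii) $\kappa\le e(X)\le1-\kappa$ for some $\kappa>0$. (iii) In group $S$, $Y$ lies in the closure of the range of $G$ and has bounded conditional variance, and $m(X)$ lies in a compact subset of the range of $G$. (iv) $G$ is real analytic with $G'>0$.
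\end{assumption}

\noindent
The covariates may be discrete, continuous, or mixed. Put $r_0=(1-e)/e$. We call the propensity score model correct if $r_0(X)=\rho(X\gamma_0)$ for some $\gamma_0$, and the outcome model correct if $m(X)=G(X\beta_0)$ for some $\beta_0$. The efficient influence function in the nonparametric model is
\[
\varphi=\frac{S\{a+r_0(X)\}\{Y-m(X)\}+T\{m(X)-\mu\}}{\e T}.
\]

Besides the zero offset, we consider a \emph{stratified offset}. Divide a fixed cube containing the support of $Z$ into $k_N$ congruent cubes, called cells, where $k_N\to\infty$ and $k_N\le N^{1/4}$. Let $\hat\gamma$ be the ordinary IPT estimate and let $t_N=(\log N)^2$. For unit $i$ in cell $A$, set
\begin{equation}
\label{eq:offset}
\rho(o_i)=h_A\,\rho(X_i\hat\gamma),\qquad
h_A=\frac{t_N+\sum_{j:Z_j\in A}R_j}{t_N+\sum_{j:Z_j\in A}S_j\rho(X_j\hat\gamma)}.
\end{equation}
In a logit propensity score model, this adds cell intercepts to the IPT index. The following is our main result.

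\begin{proposition}
\label{prop:main}
Let Assumption \ref{ass} hold, and use either the zero or the stratified offset. For every sufficiently large fixed open ball $B$ centered at zero:
\begin{enumerate}
\item[(a)] With probability approaching one, a self-consistent tilt with $\tilde\beta(w)\in B$ exists, and it makes the five estimators identical. Neither model needs to be correct.
\end{enumerate}
Let $\hat\mu$ be their common value. Uniformly over all such tilts:
\begin{enumerate}
\item[(b)] With the zero offset, $\hat\mu-\mu=O_p(N^{-1/2})$ if either model is correct. If both are correct, then
\begin{equation}
\label{eq:efficient}
\hat\mu-\mu=\PN\varphi+o_p(N^{-1/2}).
\end{equation}
\item[(c)] With the stratified offset, \eqref{eq:efficient} holds if either model is correct.
\end{enumerate}
\end{proposition}

\noindent
When \eqref{eq:efficient} holds for the relevant groups, the ATE and ATT estimates are asymptotically normal and attain the bounds of Hahn (1998) for an unknown propensity score. Part (c) requires no smoothness of the misspecified function.

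The mean functions of the linear, logit, and Poisson models are all analytic. Smoothness alone would not be enough.

\begin{proposition}
\label{prop:smooth}
There are an infinitely differentiable $G$ with $G'\ge1$ and a distribution satisfying Assumption \ref{ass}(i)--(iii), with both models correct, for which the following holds. With probability at least $1/4-o(1)$, no nonnegative weights that balance $X$ give $\hat\mu_{ipw}=\hat\mu_{aipw}$.
\end{proposition}

\section{Implications for Instrumental Variables and Difference-in-Differences Settings}
\label{sec:implications}

One set of weights can serve any fixed number $J$ of outcomes, each with its own mean function. Include all $2J$ fits in $V(\beta)$, stack the coefficients, and let $B$ be a product of balls. Propositions \ref{prop:finite} and \ref{prop:main} continue to hold. Their proofs use only that $V(\beta)$ is spanned by finitely many analytic columns and that $B$ is a bounded, open, convex set containing zero. The steps that involve $Y$ apply to each outcome separately.

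\subsection{Instrumental Variables}

With a binary instrument, the local average treatment effect is the ratio of the instrument's average effects on $Y$ and on $W$ (Fr\"olich, 2007). Let $S$ indicate an instrument arm and take $(Y,W)$ as the outcomes. With a self-consistent tilt in each arm, the five estimators of this ratio coincide, even with a logit model for $W$ and a Poisson model for $Y$. This is the case in which SUW note that their equivalence fails. Taking $a=0$ gives the same conclusion for the local effect on the treated. If $W$ is constant in one arm, its mean there is known and its fits are omitted.

\subsection{Difference-in-Differences}

With two periods of panel data, take $(Y_{i1},Y_{i2})$ as the outcomes, with $S=1-W$ and $a=0$. Model the untreated change as $G(x\beta_2)-G(x\beta_1)$, fitting each period separately. The equalities hold in each period, and hence for the difference. With a self-consistent tilt, the IPW estimator of Abadie (2005) therefore equals the doubly robust estimator of Sant'Anna and Zhao (2020) built from these nonlinear fits, whether they are weighted or not.

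\section{Conclusion}
\label{sec:conclusion}

The equivalence of weighting and doubly robust estimators does not require a linear outcome model. Linearity is what allows it to be achieved by balancing the covariates alone. For logit and Poisson models, the weights must in general use the outcomes, and a self-consistent tilt does so while retaining double robustness and local efficiency.

Some questions remain. We do not prove that the tilt is unique, although our results hold for every solution with its fit in $B$. Our existence proof is topological and does not supply a convergent algorithm. With the zero offset and only one correct model, we establish the root-$N$ rate but not a normal limit.

\section*{Appendix}

\begin{lemma}
\label{lem:convex}
(a) For admissible outcomes, $\tilde\beta(w)$ exists, is unique, and is continuous in $w>0$. (b) IPT on $V$ has a unique solution if and only if \eqref{eq:overlap} holds. The solution is continuous in $V$ among subspaces of a given dimension that satisfy \eqref{eq:overlap}.
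\end{lemma}

\begin{proof}
(a) Let $\Psi'=G$. Equation \eqref{eq:fit} is the first-order condition for the strictly convex function $\PN[Sw\{\Psi(X\beta)-YX\beta\}]$. Because $\inf G\le Y_i\le\sup G$, each summand has a nonnegative asymptotic slope along every ray. Whether the sum has a positive asymptotic slope is thus the same for all $w>0$. It does for $w=1$, since $\hat\beta$ exists, so the function is coercive for all $w>0$.

(b) Let $\Phi'=\rho$. Since $Sw-T=S\rho(o+f)-R$, equation \eqref{eq:ipt} is the first-order condition for $\PN[S\Phi(o+f)-Rf]$ on $V$. Its asymptotic slope in direction $f$ is $+\infty$ if $\max_Sf_i>0$, and is $-\PN[Rf]$ otherwise. Under \eqref{eq:overlap} it is therefore coercive. It is also strictly convex, since no nonzero $f\in V$ vanishes on $S$. Conversely, suppose that a solution exists and $f$ violates \eqref{eq:overlap}. Balance of $f$ forces $f=0$ on $S$, and adding $f$ to the index gives a second solution.

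Both continuity claims follow from the continuity of the minimizer of a jointly continuous family of coercive, strictly convex functions. In (b), use a locally continuous basis of $V$.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:fixed}}
Choosing zero slopes in (iv) gives $D_w(1)=0$, so (iv) implies (i) by \eqref{eq:gaps}. Clearly (i) implies (ii) and (iii). The outcomes $Y_i=G(X_i\beta)$ are admissible and give $\hat\beta=\tilde\beta(w)=\beta$. Hence each of (ii) and (iii) implies (iv).

The next step adapts an argument of Leshno, Lin, Pinkus, and Schocken (1993). Put $d_i=S_iw_i-T_i$. Under (iv), $\sum_id_iG(b+sZ_iv)=0$ for all $b,s\in\R$ and $v\in\R^{K-1}$. Convolve in $b$ with a smooth compactly supported $\chi$ and differentiate $k$ times at $s=0$:
\[
(G*\chi)^{(k)}(b)\sum_id_i(Z_iv)^k=0.
\]
Unless $G$ is a polynomial of degree less than $k$, the first factor is nonzero for some $\chi$ and $b$. Then $\sum_id_i(Z_iv)^k=0$ for all $v$, so all monomials of degree $k$ are balanced. This gives necessity in the polynomial case. In the other case every polynomial is balanced, and interpolating the indicator of one covariate value gives \eqref{eq:match}. Sufficiency is immediate in both cases.

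If $G$ is analytic and (iv) fails, the zero set of $\beta\mapsto D_w(G(X\beta))$ is null. So is its image under the smooth map $\beta\mapsto\PN[SwX'G(X\beta)]$. By \eqref{eq:fit} and \eqref{eq:gaps}, the equality in (iii) requires the surjective linear statistic $\PN[SwX'Y]$ to lie in this image. For (ii), use the same map and statistic with unit weights. \qed

\paragraph{Proof of Proposition \ref{prop:binary}}
We first show that the functions $1,G(x\beta_1),\dots,G(x\beta_L)$ are linearly independent if the $\beta_k$ have nonzero slopes and are distinct up to sign (cf.\ Sussmann, 1992). On a generic line through $z=0$ they become $1$ and $G(\alpha_k+s_kt)$, with $s_k\ne0$ and the pairs $(\alpha_k,s_k)$ distinct up to sign. In a combination with some nonconstant term present, pick such a term with the largest $|s_k|$. It has a complex pole at $t=-\alpha_k/s_k+\mathrm{i}\pi/|s_k|$. Another term present could share this pole only if its pair were $\pm(\alpha_k,s_k)$. The combination is therefore not constant.

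Almost surely, $\sum_SY_iX_i$ takes distinct values for distinct binary vectors, so their fits $\hat\beta$ are distinct. Almost surely, none of these fits has zero slopes. Indeed, that would require $\sum_S(Y_i-\bar Y_S)Z_i=0$ for a nonconstant $Y$, where $\bar Y_S$ is its mean. Condition on covariates in $S$ with these two properties.

Take any $n+1$ fits $\beta_1,\dots,\beta_{n+1}$ that are distinct up to sign. Choose $c\ne0$ such that $\psi(x)=\sum_kc_kG(x\beta_k)$ vanishes at the $n$ points $X_i$, $i\in S$. This choice does not involve the covariates in $R$. If some $w$ balances all $n+1$ fits, then
\[
0=N\,D_w(\psi)=-\sum_{i\in R}\psi(X_i).
\]
Since $\psi$ is analytic and nonconstant, this event has probability zero. There are finitely many choices of $n+1$ fits, and any $2n+1$ outcome vectors contain such a choice. The claim follows from \eqref{eq:gaps}. \qed

\paragraph{Proof of Proposition \ref{prop:criterion}}
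To obtain (ii) from (i), take $Y_i=G(X_i\beta)$. Conversely, under (ii) the correspondence
\[
w\mapsto\big\{w'\in\W:D_{w'}\big(G(X\tilde\beta(w))\big)=0\big\}
\]
has nonempty convex values. Its graph is closed by Lemma \ref{lem:convex}. Kakutani's theorem gives a fixed point, and \eqref{eq:gaps} gives (i). \qed

\paragraph{Proof of Proposition \ref{prop:finite}}
A self-consistent tilt balances $V(\tilde\beta(w))$, so the first claim follows from \eqref{eq:gaps}. If $a=1$, all $w_V$ lie in the compact set $\{w:w_i\ge1,\ \sum_Sw_i=N\}$. The fit is bounded there, which proves the last claim.

Brouwer's theorem does not apply directly to existence, because $V(\beta)$ is discontinuous. We remove the discontinuity with the principalization theorem for real analytic ideals (Hironaka, 1964; Bierstone and Milman, 1997, Theorem 1.10), in the following form.

\begin{quote}
Let $q_1,\dots,q_L$ be real analytic on $\R^K$ and not all identically zero, and let $O$ be a bounded open ball. There are a $K$-dimensional analytic manifold $M$ and a proper analytic map $\sigma:M\to O$ with two properties. First, $\sigma$ is a diffeomorphism over an open dense set $O'\subset O$, on which the $q_l$ have no common zero and whose preimage is dense in $M$. Second, locally on $M$, the $q_l\circ\sigma$ equal a common analytic factor times analytic functions with no common zero.
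\end{quote}

Among the columns that define $V(\beta)$, choose $d$ that are independent for some $\beta$. Let the $q_l(\beta)$ be their $d\times d$ minors, and take $O\supset\bar B$. On $O'$, the minors are the Pl\"ucker coordinates of $V(\beta)$. Dividing by the local common factor extends these projective coordinates continuously to all of $M$. The Grassmannian is closed in projective space. We thus obtain a continuous family $z\mapsto V_z$ of $d$-dimensional subspaces, with $V_z=V(\sigma(z))$ on the dense set $\sigma^{-1}(O')$. In particular, $V_z\in\V(\sigma(z))$ for every $z$.

Let $U=\sigma^{-1}(B)$, whose closure is compact. By (C1), (C2), and Lemma \ref{lem:convex}, the map $\Gamma(z)=\tilde\beta(w_{V_z})$ is continuous from $\bar U$ to $B$. If $z\in\partial U$, then $\sigma(z)\in\partial B$, whereas $t\Gamma(z)\in B$ for all $t\in[0,1]$. Hence the homotopy $\sigma-t\Gamma$ has no zero on $\partial U$. For the degree modulo two and any $y\in B\cap O'$,
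\[
\deg_2(\sigma-\Gamma,U,0)=\deg_2(\sigma,U,0)=\deg_2(\sigma,U,y)=1.
\]
The second equality holds because $B$ is connected and disjoint from $\sigma(\partial U)$. The third holds because $y$ has exactly one preimage, which is regular. So $\sigma(z)=\Gamma(z)$ for some $z\in U$. Then $V_z\in\V(\tilde\beta(w_{V_z}))$, as required. \qed

\paragraph{Two Lemmas for Proposition \ref{prop:main}}
Let $\|\cdot\|$ be the supremum norm on $\X$, and let $b$ be the radius of $B$. Let $\F$ be the closure in $C(\X)$ of the set of functions
\[
x\gamma+\lambda_1G(x\beta_1)+\lambda_2G(x\beta_2),\qquad |\beta_1|,|\beta_2|\le b+1,
\]
with $\gamma$ and $\lambda$ unrestricted. The set $\F$ is closed under scalar multiplication and under adding linear functions. Put $\F_1=\{f\in\F:\|f\|\le1\}$. The coefficients of a member of $\F_1$ can be arbitrarily large, because the terms can nearly cancel. The next lemma shows that this is harmless, and it takes the place of a rank condition. The use of Noetherianity follows the theory of Bautin ideals (see Roytwarf and Yomdin, 1997).

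\begin{lemma}
\label{lem:compact}
There are constants $C,q$ such that, for $0<t\le1$, $\F_1$ is covered by $(C/t)^q$ balls of radius $t$. In particular, $\F_1$ is compact, and for some $c>0$ every $f\in\F$ satisfies $\e|f(X)|\ge c\|f\|$.
\end{lemma}

\begin{proof}
Write the displayed function as $F(z,x)$, with $z=(\gamma,\lambda,\beta_1,\beta_2)$. Up to scalar multiples, we may take $|(\gamma,\lambda)|=1$, so that $z$ ranges over a compact set. It suffices to work near one point $z_0$. The functions $F(\cdot,x)$, $x\in\X$, extend to uniformly bounded holomorphic functions on a common complex polydisk $\Delta$ centered at $z_0$.

The ring of holomorphic germs at $z_0$ is local and Noetherian. The ideal $I$ generated by all the $F(\cdot,x)$ is therefore generated by finitely many of them, say $F(\cdot,x_1),\dots,F(\cdot,x_L)$. By Krull's intersection theorem, $I=\bigcap_k(I+\mathfrak m^k)$, where $\mathfrak m$ is the maximal ideal. Membership in $I+\mathfrak m^k$ is a linear condition on finitely many Taylor coefficients. Hence the bounded holomorphic functions on $\Delta$ whose germs lie in $I$ form a Banach space $H$.

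Let $\Delta_k$ be $\Delta$ shrunk by the factor $1/k$. Let $H_k$ consist of the members of $H$ that equal $\sum_jg_jF(\cdot,x_j)$ on $\Delta_k$ for some holomorphic $g_j$ with $|g_j|\le k$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover $H$. By Baire's theorem, one of them contains a ball around zero. After rescaling, we obtain
\[
F(z,x)=\sum_{j=1}^Lg_j(z,x)F(z,x_j)\qquad(z\in\Delta_k,\ x\in\X),
\]
with the $g_j$ bounded uniformly in $x$. By Cauchy's estimates, they are also Lipschitz in $z\in\Delta_{2k}$, uniformly in $x$. For real $z$, take real parts.

If $f$ is a multiple of $F(z,\cdot)$ and $\|f\|\le1$, then $f=\sum_jf(x_j)g_j(z,\cdot)$ with $|f(x_j)|\le1$. All such $f$ thus lie in a Lipschitz image of a bounded finite-dimensional set. This gives the covering bound, which passes to the closure. Finally, $\e|f(X)|$ is continuous and positive on the compact set $\{f\in\F:\|f\|=1\}$, because $\X$ is the support of $X$.
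\end{proof}

\begin{lemma}
\label{lem:max}
Let the pairs $(\xi_i,X_i)$ be independent with $\e\xi_i^2\le s^2$. Let $g_{i,u}$, $u\in\F_1$, be nonrandom functions with $\|g_{i,u}-g_{i,u'}\|\le L\|u-u'\|$ and $\|g_{i,u}\|\le L\eta$, where $0<\eta\le1$. Then
\[
\e\sup_{u\in\F_1}\Big|\frac1N\sum_i\big\{\xi_ig_{i,u}(X_i)-\e[\xi_ig_{i,u}(X_i)]\big\}\Big|^2\le\frac{Cs^2L^2\eta^2\{1+\log(1/\eta)\}}{N}.
\]
\end{lemma}

\begin{proof}
Symmetrize. Given the data, the Rademacher process is sub-Gaussian for the metric $(\PN\xi^2/N)^{1/2}\max_i\|g_{i,u}-g_{i,u'}\|$. Dudley's inequality (van der Vaart and Wellner, 1996, Section 2.2) and Lemma \ref{lem:compact} bound the conditional $L^2$ norm of its supremum by
\[
CL(\PN\xi^2/N)^{1/2}\int_0^\eta\{1+\log(1/t)\}^{1/2}\,dt.
\]
Square and take expectations.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:main}}
For odds $r$, write $D^r(g)=\PN[(Sr-R)g]$, which equals $D_w(g)$ for $w=a+r$. Put $\varepsilon=S\{Y-m(X)\}$ and $r^o=\rho(o)$. We abbreviate ``with probability approaching one'' as w.p.a.1. Steps 1--3 apply to any offset that depends only on $(X_i,S_i)_{i\le N}$ and satisfies $\max_i|o_i|\le C_0$ w.p.a.1.

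Because $\F_1$ is compact, the law of large numbers holds uniformly on it for each of the Lipschitz functionals used below. By Lemma \ref{lem:compact} and homogeneity, w.p.a.1 every $f\in\F$ satisfies
\begin{equation}
\label{eq:norms}
c\|f\|\le\PN|f|\le2\e|f|,\qquad \PN[Sf^2]\ge c\|f\|^2.
\end{equation}
Suppose that $\hat\beta\in B$, which Step 2 verifies independently. If $\beta\in\bar B$ and $V\in\V(\beta)$, each vector in $V$ is a limit of vectors of sample values of functions in $\F$. By \eqref{eq:norms} these functions are bounded, so a subsequence converges in $\F$. We may therefore regard every vector in $V$ as a function in $\F$.

\medskip\noindent\emph{Step 1: overlap and a bound on the index.}
Let $f_+$ and $f_-$ be the positive and negative parts of $f$, and define
\[
Q(f)=S\{(2/\kappa)f_+-(\kappa/2)f_-\}-Rf.
\]
Then
\[
\e Q(f)=\e\big[\{2e/\kappa-(1-e)\}f_++\{1-e-\kappa e/2\}f_-\big]\ge(\kappa/2)\e|f|.
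\]
Hence, w.p.a.1, $\PN Q(f)\ge(\kappa/4)\e|f|$ for all $f\in\F$. A vector violating \eqref{eq:overlap} would have $\PN Q(f)\le0$, so (C1) holds.

Since $\rho$ increases from $0$ to $\infty$, there is a constant $C$ such that $t\rho(o_i+t)\ge(2/\kappa)t_+-(\kappa/2)t_--C$ for all $t$. An IPT solution $f\in\F$ balances itself, so $0=D^{\rho(o+f)}(f)\ge\PN Q(f)-C$. Therefore
\begin{equation}
\label{eq:bound}
\e|f|\le C_1,\qquad\|f\|\le C_2,
\end{equation}
where the expectation is over $X$ with $f$ held fixed. The constant $C_1=4C/\kappa$ does not depend on $b$, although $C_2$ may.

\medskip\noindent\emph{Step 2: the fits lie in $B$.}
Condition on $(X_i,S_i)_{i\le N}$. Apply Lemma \ref{lem:max} with $\xi_i=\varepsilon_i$ and $f=\delta u$, for fixed $\delta\le C_2$. On the event that the offset is bounded,
\begin{equation}
\label{eq:noise}
\e\Big[\sup_{f\in\F,\,\|f\|\le\delta}\big|\PN[\{\rho(o+f)-r^o\}X\varepsilon]\big|^2\ \Big|\ (X_i,S_i)_{i\le N}\Big]\le\frac{C\delta^2}{N}.
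\end{equation}
Together with Chebyshev's inequality, this gives $\PN[wX\varepsilon]=O_p(N^{-1/2})$, uniformly over the IPT weights of Step 1.

There are constants $c_X,C_X>0$ such that $\e[S|Xv|]\ge c_X$ and $|Xv|\le C_X$ for all unit vectors $v$. Put $L=8C_XC_1/c_X$. By \eqref{eq:norms} and \eqref{eq:bound}, w.p.a.1,
\[
\PN[Sw|Xv|]\ge\rho(-C_0-L)\big\{\PN[S|Xv|]-C_X\PN|f|/L\big\}\ge\rho(-C_0-L)\,c_X/4=:c_*.
\]
By Assumption \ref{ass}(iii), $t\{G(t)-m(X)\}\ge c_G|t|-C_G$ for all $t$ and some $c_G,C_G>0$. Also $\PN[Sw]=\bar T\le1$. Thus, uniformly over $|\beta|=b$,
\[
\PN[Sw\,X\beta\,\{G(X\beta)-Y\}]\ge c_Gc_*b-C_G-o_p(1).
\]
None of $c_G$, $c_*$, and $C_G$ depends on $b$, so the right-hand side is positive w.p.a.1 if $b$ is large. The convex objective in Lemma \ref{lem:convex}(a) then has a positive outward derivative everywhere on $\partial B$, and its minimizer lies in $B$. The same argument with $w=1$ and $c_*=c_X/2$ shows that $\hat\beta$ exists and lies in $B$. This proves (C2), and Proposition \ref{prop:finite} gives part (a) for any such offset.

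\medskip\noindent\emph{Step 3: the size of the tilt.}
Let $\delta_N=\sup_{u\in\F_1}|D^{r^o}(u)|$. The derivative $\rho'$ is bounded away from zero on compact sets. By \eqref{eq:norms} and \eqref{eq:bound}, an IPT solution $f\in\F$ satisfies
\[
0=D^{r^o}(f)+\PN[S\{\rho(o+f)-r^o\}f]\ge-\delta_N\|f\|+c\|f\|^2.
\]
Hence
\begin{equation}
\label{eq:tilt}
\|f\|\le C\delta_N.
\end{equation}
Lemma \ref{lem:max} with $\xi=Sr_0-R$ gives
\begin{equation}
\label{eq:true}
\sup_{u\in\F_1}|D^{r_0}(u)|=O_p(N^{-1/2}).
\end{equation}
Suppose that the propensity score model is correct and $o=0$. Since $V$ contains $X$, we may rewrite the solution with offset $X\gamma_0$ and index $f-X\gamma_0$. Then \eqref{eq:tilt} and \eqref{eq:true} give
\begin{equation}
\label{eq:psrate}
\|f-x\gamma_0\|=O_p(N^{-1/2}).
\end{equation}

\medskip\noindent\emph{Step 4: the stratified offset.}
We show that this offset is bounded w.p.a.1, that
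\begin{equation}
\label{eq:S1}
\PN[S(r^o-r_0)^2]=o_p(1),
\end{equation}
and that, if the propensity score model is correct,
\begin{equation}
\label{eq:S2}
\sup_{u\in\F_1\cup\{m\}}|D^{r^o}(u)|=o_p(N^{-1/2}).
\end{equation}

By Step 1 with $V=\operatorname{span}(X)$, $\hat\gamma$ exists and is bounded w.p.a.1, with a bound that does not depend on $b$. Put $\tilde r=\rho(X\hat\gamma)$. Discard cells of probability zero. Let $p_A$ be the probability of cell $A$ and let $n_A$ be its sample count. By Chernoff's inequality and a union bound, w.p.a.1 the following holds in every cell: $t_N$ plus the count of either group lies between fixed positive multiples of $t_N+Np_A$. So $h_A$ is bounded above and away from zero, and the offset is bounded.

Cells with $p_A<N^{-1/2}$ have total probability at most $N^{-1/4}$. In the other cells, Chebyshev's inequality and a union bound show that the counts of $S$ and $R$, divided by $Np_A$, are uniformly within $o_p(1)$ of $\bar e_A=\e[e\mid A]$ and $1-\bar e_A$. Also, $\tilde r$ varies within a cell by a factor $1+o_p(1)$, uniformly over cells. Thus $r^o=(1-\bar e_A)/\bar e_A+o_p(1)$ uniformly on these cells. As the cells shrink, cell averages of a bounded function converge to it in $L^2$, by the density of continuous functions. This proves \eqref{eq:S1}.

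Now let the propensity score model be correct. By \eqref{eq:psrate}, $\Lambda=\sqrt N\|\tilde r-r_0\|=O_p(1)$. For $u\in\F_1\cup\{m\}$, define $\bar u=\e[Ru\mid A]/\e[R\mid A]$ on cell $A$, and put $v=u-\bar u$. Then $\e[Sr_0v1_A]=0$ for every $A$, and
\begin{equation}
\label{eq:split}
D^{r^o}(u)=D^{r^o}(\bar u)+D^{\tilde r}(v)+\sum_A(h_A-1)\PN[S\tilde rv1_A].
\end{equation}
By \eqref{eq:offset}, $D^{r^o}(1_A)=t_N(1-h_A)/N$. So the first term is $O_p(k_Nt_N/N)$.

The second term differs from $D^{r_0}(v)$ by at most $\Lambda N^{-1/2}\PN|v|$. The compact class $\F_1$ is equicontinuous, so $\sup_{u\in\F_1}\|v\|\to0$. For $u=m$, we have $\e v^2\to0$, because $\bar u$ is a projection in the equivalent norm weighted by $1-e$. Lemma \ref{lem:max} in the first case, and Chebyshev's inequality in the second, show that this term is $o_p(N^{-1/2})$.

For the third term, \eqref{eq:offset} and the count bounds give $|h_A-1|\le C|D^{\tilde r}(1_A)|/p_A$. Define
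\[
\zeta_A=|D^{r_0}(1_A)|+\sup_u|\PN[Sr_0v1_A]|.
\]
Lemma \ref{lem:max} with $\xi=Sr_01_A$, together with direct variance bounds for $1_A$ and $m$, gives $\e\zeta_A^2\le Cp_A/N$. Both $|D^{\tilde r}(1_A)|$ and $\sup_u|\PN[S\tilde rv1_A]|$ are at most $\zeta_A+C\Lambda N^{-1/2}n_A/N$. Since $\e(n_A/N)^2\le p_A$, the third term is bounded by
\[
C\sum_A\frac{\zeta_A^2}{p_A}+\frac{C\Lambda^2}{N}\sum_A\frac{(n_A/N)^2}{p_A}=O_p(k_N/N).
\]
As $k_N\le N^{1/4}$, all three terms in \eqref{eq:split} are $o_p(N^{-1/2})$. This proves \eqref{eq:S2}.

\medskip\noindent\emph{Step 5: the expansion.}
Let $\hat r=\rho(o+f)$ be the odds of a self-consistent tilt with its fit in $B$. The IPW form of $\hat\mu$ gives
\begin{equation}
\label{eq:expand}
\bar T(\hat\mu-\mu)=\e[T]\,\PN\varphi+\PN[(\hat r-r_0)\varepsilon]+D^{\hat r}(m).
\end{equation}
By \eqref{eq:noise} and the conditional Chebyshev inequality, the middle term is always $O_p(N^{-1/2})$. It is $o_p(N^{-1/2})$ if
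\begin{equation}
\label{eq:consistent}
\|f\|=o_p(1)\quad\text{and}\quad\PN[S(r^o-r_0)^2]=o_p(1),
\end{equation}
as we see by letting $\delta$ be arbitrarily small in \eqref{eq:noise}. For the stratified offset, \eqref{eq:consistent} always holds, by \eqref{eq:S1}, \eqref{eq:true}, and \eqref{eq:tilt}. For the zero offset, it holds under a correct propensity score model, after the rewriting that led to \eqref{eq:psrate}.

It remains to bound $D^{\hat r}(m)$. Suppose first that the outcome model is correct. The unweighted score equation is
\[
\PN[SX'\{G(X\hat\beta)-G(X\beta_0)\}]=\PN[X'\varepsilon].
\]
Since $\hat\beta\in B$ and $G'>0$, it gives $\hat\beta-\beta_0=O_p(N^{-1/2})$. The weights are bounded and balance $G(X\hat\beta)$, so
\[
D^{\hat r}(m)=D^{\hat r}\big(G(X\beta_0)-G(X\hat\beta)\big)=D^{\hat r}\big(G'(X\beta_0)X\big)(\beta_0-\hat\beta)+O_p(N^{-1}).
\]
This is always $O_p(N^{-1/2})$. Under \eqref{eq:consistent}, $D^{\hat r}(G'(X\beta_0)X)=o_p(1)$, and it is $o_p(N^{-1/2})$.

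Suppose next that the propensity score model is correct. With the zero offset, \eqref{eq:psrate} gives $D^{\hat r}(m)=D^{r_0}(m)+O_p(N^{-1/2})=O_p(N^{-1/2})$. With the stratified offset, \eqref{eq:S2} and \eqref{eq:tilt} give $\|f\|=o_p(N^{-1/2})$. Hence $D^{\hat r}(m)=D^{r^o}(m)+o_p(N^{-1/2})=o_p(N^{-1/2})$.

All these bounds are uniform over the solutions. Substituting them in \eqref{eq:expand} and using $\bar T\to_p\e T$ proves (b) and (c). \qed

\paragraph{Proof of Proposition \ref{prop:smooth}}
Let $\psi(s)=\exp(-1/s^2)$ for $s>0$ and $\psi(s)=0$ otherwise, and put $G(t)=t+\psi(t-1)$. Let $Z$ be uniform on $[0,1]$, let $\pr(S=1)=1/4$, and let $Y-Z$ be standard normal, with $Z$, $S$, and $Y-Z$ independent. Both models are correct, with $\beta_0=(0,1)'$. The usual expansion of the smooth score shows that $\sqrt N(\hat\beta-\beta_0)$ has a centered nondegenerate normal limit.

Put $s=\hat\beta_1+\hat\beta_2\max_iZ_i-1$. Since $1-\max_iZ_i=O_p(1/N)$, the event $0<s<N^{-0.45}$ has probability tending to $1/2$. The unit with the largest $Z_i$ belongs to $R$ with probability $3/4$. With probability approaching one, $\hat\beta_2>1/2$ and the two largest $Z_i$ differ by more than $N^{-1.25}$. All these events occur together with probability at least $1/4-o(1)$.

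On their intersection, consider $g(x)=G(x\hat\beta)-x\hat\beta=\psi(x\hat\beta-1)$. It equals $\psi(s)>0$ at a unit in $R$. At every unit in $S$, it is at most
\[
\psi\big(s-\tfrac12N^{-1.25}\big)\le\psi(s)\exp(-N^{-1.25}/s^3)\le\psi(s)\exp(-N^{0.1}).
\]
Nonnegative weights that balance $X$ sum to at most $N$. For large $N$, they therefore satisfy $D_w(G(X\hat\beta))=D_w(g)<0$. By \eqref{eq:gaps}, $\hat\mu_{ipw}\ne\hat\mu_{aipw}$. \qed

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
\item Abadie, A. (2005): ``Semiparametric Difference-in-Differences Estimators,'' \emph{Review of Economic Studies}, 72, 1--19.
\item Bierstone, E., and P. D. Milman (1997): ``Canonical Desingularization in Characteristic Zero by Blowing Up the Maximum Strata of a Local Invariant,'' \emph{Inventiones Mathematicae}, 128, 207--302.
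\item Bruns-Smith, D., O. Dukes, A. Feller, and E. L. Ogburn (2025): ``Augmented Balancing Weights as Linear Regression,'' \emph{Journal of the Royal Statistical Society B}, qkaf019.
\item Chan, K. C. G., S. C. P. Yam, and Z. Zhang (2016): ``Globally Efficient Non-parametric Inference of Average Treatment Effects by Empirical Balancing Calibration Weighting,'' \emph{Journal of the Royal Statistical Society B}, 78, 673--700.
\item Egel, D., B. S. Graham, and C. C. X. Pinto (2008): ``Inverse Probability Tilting and Missing Data Problems,'' NBER Working Paper.
\item Fr\"olich, M. (2007): ``Nonparametric IV Estimation of Local Average Treatment Effects with Covariates,'' \emph{Journal of Econometrics}, 139, 35--75.
\item Graham, B. S., C. C. X. Pinto, and D. Egel (2012): ``Inverse Probability Tilting for Moment Condition Models with Missing Data,'' \emph{Review of Economic Studies}, 79, 1053--1079.
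\item Hahn, J. (1998): ``On the Role of the Propensity Score in Efficient Semiparametric Estimation of Average Treatment Effects,'' \emph{Econometrica}, 66, 315--331.
\item Hironaka, H. (1964): ``Resolution of Singularities of an Algebraic Variety over a Field of Characteristic Zero, I and II,'' \emph{Annals of Mathematics}, 79, 109--326.
\item Leshno, M., V. Y. Lin, A. Pinkus, and S. Schocken (1993): ``Multilayer Feedforward Networks with a Nonpolynomial Activation Function Can Approximate Any Function,'' \emph{Neural Networks}, 6, 861--867.
\item Ning, Y., S. Peng, and K. Imai (2020): ``Robust Estimation of Causal Effects via a High-Dimensional Covariate Balancing Propensity Score,'' \emph{Biometrika}, 107, 533--554.
\item Robins, J., M. Sued, Q. Lei-Gomez, and A. Rotnitzky (2007): ``Comment: Performance of Double-Robust Estimators When `Inverse Probability' Weights Are Highly Variable,'' \emph{Statistical Science}, 22, 544--559.
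\item Rosenbaum, P. R., and D. B. Rubin (1984): ``Reducing Bias in Observational Studies Using Subclassification on the Propensity Score,'' \emph{Journal of the American Statistical Association}, 79, 516--524.
\item Rotnitzky, A., Q. Lei, M. Sued, and J. M. Robins (2012): ``Improved Double-Robust Estimation in Missing Data and Causal Inference Models,'' \emph{Biometrika}, 99, 439--456.
\item Rotnitzky, A., E. Smucler, and J. M. Robins (2025): ``A Note on the Relation between One-Step, Outcome Regression and IPW-Type Estimators of Parameters with the Mixed Bias Property,'' arXiv:2509.22452.
\item Roytwarf, N., and Y. Yomdin (1997): ``Bernstein Classes,'' \emph{Annales de l'Institut Fourier}, 47, 825--858.
\item Rutgers, W., and R. Singh (2026): ``Generated Outcomes as Generated Regressors: Equivalences in Recursive Causal Estimation,'' arXiv:2606.29009.
\item Sant'Anna, P. H. C., and J. Zhao (2020): ``Doubly Robust Difference-in-Differences Estimators,'' \emph{Journal of Econometrics}, 219, 101--122.
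\item S{\l}oczy\'nski, T., S. D. Uysal, and J. M. Wooldridge (2025): ``Covariate Balancing and the Equivalence of Weighting and Doubly Robust Estimators of Average Treatment Effects,'' arXiv:2310.18563.
\item Sussmann, H. J. (1992): ``Uniqueness of the Weights for Minimal Feedforward Nets with a Given Input-Output Map,'' \emph{Neural Networks}, 5, 589--593.
\item Tan, Z. (2010): ``Bounded, Efficient and Doubly Robust Estimation with Inverse Weighting,'' \emph{Biometrika}, 97, 661--682.
\item Tan, Z. (2020): ``Regularized Calibrated Estimation of Propensity Scores with Model Misspecification and High-Dimensional Data,'' \emph{Biometrika}, 107, 137--158.
\item van der Laan, L., and M. van der Laan (2026): ``Calibeating Prediction-Powered Inference,'' arXiv:2604.21260.
\item van der Laan, M. J. (2014): ``Targeted Estimation of Nuisance Parameters to Obtain Valid Statistical Inference,'' \emph{International Journal of Biostatistics}, 10, 29--57.
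\item van der Vaart, A. W., and J. A. Wellner (1996): \emph{Weak Convergence and Empirical Processes}, Springer.
\item Vermeulen, K., and S. Vansteelandt (2015): ``Bias-Reduced Doubly Robust Estimation,'' \emph{Journal of the American Statistical Association}, 110, 1024--1036.
\item Wooldridge, J. M. (2007): ``Inverse Probability Weighted Estimation for General Missing Data Problems,'' \emph{Journal of Econometrics}, 141, 1281--1301.
\item Wu, C., and R. R. Sitter (2001): ``A Model-Calibration Approach to Using Complete Auxiliary Information from Survey Data,'' \emph{Journal of the American Statistical Association}, 96, 185--193.
\end{list}

\end{document}
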